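\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Poisson limit for a model interpolating between the random energy model and the branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk with $k_n$ generations, each made of $b_n=\lfloor n/k_n\rfloor$ steps of reproduction followed by $b_n$ steps of displacement. Belloum \cite{Belloum} showed that its extremal process converges to a Poisson point process with random intensity, if the steps are Gaussian and $b_n\to\infty$, or if they satisfy Cram\'er's condition and $b_n/(\log n)^2\to\infty$. We give a short proof of this theorem, based on Stone's local limit theorem, the cyclic rotation of increments and two inductions. The proof treats both cases at once, and only requires that the steps are non-lattice and that $b_n\to\infty$.
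\end{abstract}

\section{Introduction}

Derrida's random energy model (REM) \cite{Derrida81} consists of $2^N$ independent centred Gaussian energies of variance $N$. Put $\beta_c=\sqrt{2\log 2}$. Seen from the level $\beta_cN-\frac{1}{2\beta_c}\log N$, these energies converge to a Poisson point process with intensity $\frac{1}{\sqrt{2\pi}}e^{-\beta_cx}dx$. In the generalized model (GREM) \cite{Derrida85}, the energies are sums of independent variables along the branches of a tree. The binary tree of height $N$ gives the branching random walk. There the logarithmic correction is three times larger \cite{ABR,Aidekon}, and the limit of the extremal process is decorated \cite{Madaule}.

Kistler and Schmidt \cite{KS} considered Gaussian energies on a regular tree with $N^\alpha$ levels, $0\le\alpha<1$. They found that the correction is $\frac{1+2\alpha}{2\beta_c}\log N$ and that the limit is still that of the REM. Belloum \cite{Belloum} extended this to any number of levels that is $o(N)$, and to random trees. He also allowed non-Gaussian displacements when the number of levels is $o(N/(\log N)^2)$. His proof confines the particles by a logarithmic barrier and then by a linear one. It uses Brownian bridge estimates, renewal functions and a local limit theorem for conditioned walks. The non-Gaussian case also needs the Koml\'os--Major--Tusn\'ady coupling and a refined local limit theorem.

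Our purpose is to prove Belloum's theorem without any of these tools. We work with \emph{leading} particles, whose path stays on one side of its own chord. By rotation of the increments, they make up on average a fraction $1/k$ of the particles of generation $k$ at any given position, up to ties. This gives the centring and the intensity immediately. The main task is to discard the other particles. We cut the path of such a particle at the time when its average speed is extremal. The first piece is leading, and the second is controlled by the tail of the maximum of a shorter tree. The tail of the maximum is thus bounded in terms of itself, and an induction closes the estimate (Lemma~\ref{lem:tail}).

Several ingredients come from earlier work. The rotation argument is due to Sparre Andersen \cite{Andersen} (see also Spitzer \cite{Spitzer}). It was applied to branching random walks by Devroye and Reed \cite{DR} and by McDiarmid \cite{McDiarmid}, who introduced the word ``leading''. Addario-Berry and Reed \cite{ABR} used leading particles and the second moment method to locate the extremum up to $O(1)$. Our cutting time is the first contact of a path with its convex minorant, a classical object surveyed in \cite{APRU}. For the present model, the appendix of \cite{KS} already estimates Gaussian bridges by rotation and by an induction involving the convolution of $j^{-3/2}$ with itself. As in \cite{KS,Belloum}, we get the Poisson limit by showing that extremal particles split at the root. What we have not found elsewhere is the induction of Lemma~\ref{lem:tail}, and the resulting comparison in Proposition~\ref{prop:main}, which is uniform in the number of levels.

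\section{Notation and main result}

Let $(Z_j)_{j\ge0}$ be a Galton--Watson process with $Z_0=1$ and
\begin{equation}\label{eq:GW}
\P(Z_1=0)=0,\qquad m=\E(Z_1)>1,\qquad \E(Z_1^2)<\infty .
\end{equation}
The martingale $Z_j/m^j$ is then bounded in $L^2$, and it converges almost surely to a limit $Z_\infty>0$ (see \cite[Chapter I]{AN}).

Let $(Y_j)_{j\ge0}$ be a random walk started at $0$, with centred steps of variance $1$, and put $\Lambda(\theta)=\log\E(e^{\theta Y_1})$. We suppose that, for some $\theta^*>0$ and $\delta>0$,
\begin{equation}\label{eq:theta}
\Lambda(\theta^*+\delta)<\infty,\qquad \theta^*\Lambda'(\theta^*)-\Lambda(\theta^*)=\log m ,
\end{equation}
and we set $v=\Lambda'(\theta^*)$ and $\sigma^2=\Lambda''(\theta^*)$. The variable $Y_1$ is \emph{non-lattice} if its law is not carried by a set of the form $c+d\mathbb{Z}$.

Given an integer $b\ge1$, take a Galton--Watson tree whose offspring law is that of $Z_b$. We write $|u|$ for the generation of a particle $u$, and $u_i$ for its ancestor in generation $i\le |u|$. Given the tree, attach independent copies $X_u$ of $Y_b$ to the particles. The position of $u$ is $S_u=\sum_{i=1}^{|u|}X_{u_i}$.

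Now let $1\le k_n\le n$ be integers and take $b=b_n=\lfloor n/k_n\rfloor$. The centring, the extremal process and the maximum are
\[
m_n=k_nb_nv-\frac{3}{2\theta^*}\log n+\frac{\log b_n}{\theta^*},\qquad
\mathcal{E}_n=\sum_{|u|=k_n}\delta_{S_u-m_n},\qquad M_n=\max_{|u|=k_n}S_u .
\]

\begin{theorem}\label{thm}
Suppose that \eqref{eq:GW} and \eqref{eq:theta} hold, that $Y_1$ is non-lattice and that $b_n\to\infty$. Then $\mathcal{E}_n$ converges in law to a point process which, given $Z_\infty$, is Poisson with intensity $\frac{Z_\infty}{\sqrt{2\pi\sigma^2}}e^{-\theta^*x}dx$. More precisely, for every bounded continuous $\phi\ge0$ whose support is bounded on the left,
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\E\big(e^{-\int\phi\,d\mathcal{E}_n}\big)=\E\big(e^{-Z_\infty I(\phi)}\big),
\qquad I(\phi)=\frac{1}{\sqrt{2\pi\sigma^2}}\int_\R(1-e^{-\phi(x)})e^{-\theta^*x}dx .
\end{equation}
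Furthermore, $M_n-m_n$ converges in law to a Gumbel variable shifted by $\frac1{\theta^*}\log Z_\infty$: for all $x\in\R$,
\begin{equation}\label{eq:max}
\lim_{n\to\infty}\P(M_n-m_n\le x)=\E\exp\Big(-\frac{Z_\infty e^{-\theta^*x}}{\theta^*\sqrt{2\pi\sigma^2}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Belloum} is this statement under either of the following hypotheses:
\begin{itemize}
\item[$(\mathbf{H_1})$] $Y_1$ is Gaussian and $b_n\to\infty$;
\item[$(\mathbf{H_2})$] $\limsup_{|\lambda|\to\infty}|\E(e^{i\lambda Y_1})|<1$ and $b_n/(\log n)^2\to\infty$.
\end{itemize}
Each of them implies that $Y_1$ is non-lattice and that $b_n\to\infty$, so both cases are covered. (The constant $\sigma^2$ is printed as $\kappa_n''(\theta^*)$ in the statement in \cite{Belloum}. The value defined in Section 3.1 there, and used in the proof, is $\Lambda''(\theta^*)$.) We do not need $k_n\to\infty$, so the REM and all the cases of \cite{KS} are included as well.
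\end{remark}

Section~\ref{sec:rw} contains the many-to-one formula and two lemmas on random walks. In Section~\ref{sec:mod} we reduce the extremal process to its leading particles and prove Theorem~\ref{thm}. Until that last proof, $n$ plays no role: $b$ is a large integer and $k\ge1$ is arbitrary. Constants may depend on the laws of $Z_1$ and $Y_1$, but never on $b$ or $k$. We write $C_L$ for a constant that also depends on a parameter $L$, and whose value can differ between occurrences.

\section{Many-to-one formula and random walk estimates}\label{sec:rw}

\subsection{Many-to-one formula}

We replace the positions by
\[
V(u)=\theta^*\big(|u|bv-S_u\big),
\]
so that the extremal particles are those for which $V$ is smallest. Let $(W_j)_{j\ge0}$ be the random walk started at $0$ whose step law is given by
\[
\E\big(g(W_1)\big)=\E\big(e^{\theta^*Y_1-\Lambda(\theta^*)}g(\theta^*(v-Y_1))\big).
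\]
This law is non-lattice and centred, has variance $\varsigma^2=(\theta^*\sigma)^2\in(0,\infty)$, and does not depend on $b$. Put $T_j=W_{jb}$. The many-to-one formula of Kahane and Peyri\`ere \cite{KP} states that, for measurable $g\ge0$,
\begin{equation}\label{eq:mto}
\E\Big(\sum_{|u|=j}g\big(V(u_1),\dots,V(u_j)\big)\Big)=\E\big(e^{T_j}g(T_1,\dots,T_j)\big).
\end{equation}
Indeed, $\theta^*v-\Lambda(\theta^*)=\log m$, so both sides equal $m^{jb}\,\E\big(g((\theta^*(ibv-Y_{ib}))_{1\le i\le j})\big)$.

\subsection{Random walk estimates}

The only result on random walks that we quote is Stone's local limit theorem \cite{Stone}. For a centred non-lattice walk with step variance $\varsigma^2\in(0,\infty)$, it states that
\begin{equation}\label{eq:stone}
\lim_{N\to\infty}\ \sup_{y\in\R}\Big|\sqrt{2\pi\varsigma^2N}\;\E\big(h(W_N-y)\big)-e^{-y^2/(2\varsigma^2N)}\int_\R h(x)\,dx\Big|=0
\end{equation}
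whenever $h$ is the indicator of a bounded interval. By approximation with step functions, the same holds for continuous $h$ with compact support. Set
\[
a_j=\tfrac32\log j+\tfrac12\log b,\qquad j\ge1 .
\]
By \eqref{eq:stone}, the probability that $W_N$ lies in a unit interval is $O(N^{-1/2})$, uniformly in the interval. Summing over unit intervals, we get a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
\frac1j\,\E\big(e^{-|T_j-y|/4}\big)\le Ke^{-a_j}\qquad\text{for all } b,j\ge1\text{ and } y\in\R .
\end{equation}

We need two properties of the sequence $(a_j)$. First, $e^{a_k-a_j-a_{k-j}}\le b^{-1/2}(2/\min(j,k-j))^{3/2}$ for $0<j<k$. Since $\sum_{j\ge1} j^{-9/8}\le 9$ and $\sum_{j\ge1} j^{-3/2}\le 3$, this gives
\begin{equation}\label{eq:conv}
\sum_{j=1}^{k-1}e^{-\gamma(a_j+a_{k-j})}\le\eps_b\,e^{-\gamma a_k}\quad\text{for }\gamma\in\{\tfrac34,1\},\qquad\text{where }\eps_b=40\,b^{-3/8}.
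\end{equation}
\emph{From now on, $b$ is large enough that $2K\eps_b\le1$ and $\log b\ge3$.} The function $t\mapsto(3\log t+\log b)/t$ is then non-increasing on $[1,\infty)$, which gives the second property:
\begin{equation}\label{eq:concave}
\frac jk\,a_k\le a_j\qquad\text{for }1\le j\le k .
\end{equation}

A path $(x_1,\dots,x_j)$ is \emph{leading} if $x_i/i\ge x_j/j$ for all $1\le i<j$, and \emph{strictly leading} if all these inequalities are strict. Both of our inductions rest on the following observation, valid for any path:
\begin{equation}\label{eq:cut}
\text{if $\tau$ is the first index that minimizes $x_i/i$, then $(x_1,\dots,x_\tau)$ is strictly leading.}
\end{equation}
The next lemma is the classical rotation argument.

\begin{lemma}\label{lem:cycle}
Let $(R_i)$ be a random walk started at $0$. For $j\ge1$ and measurable $g\ge0$,
\[
\E\big(g(R_j);\,(R_1,\dots,R_j)\text{ strictly leading}\big)\le\frac1j\,\E\big(g(R_j)\big)\le\E\big(g(R_j);\,(R_1,\dots,R_j)\text{ leading}\big).
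\]
\end{lemma}

\begin{proof}
View $B_i=R_i-\frac ijR_j$, $0\le i\le j$, as a function on $\mathbb{Z}/j\mathbb{Z}$. Rotating the $j$ increments by $l$ places preserves their joint law and their sum, and turns $(B_i)$ into $(B_{l+i}-B_l)$. The rotated path is leading exactly when $l$ minimizes $B$, and strictly leading exactly when $l$ is the only minimizer. So at least one of the $j$ rotations is leading, and at most one is strictly leading. Average over $l$.
\end{proof}

We deduce a ballot estimate. For a fixed walk, bounds of this type are a known consequence of Spitzer's identity \cite{Spitzer}. The direct proof below is uniform in $b$ and in the drift.

\begin{lemma}\label{lem:ballot}
Let $s\in\R$, and let $(R_i)$ be either of the walks $(T_i-is)$ and $(is-T_i)$. For all $j\ge1$,
\[
\beta_j:=\E\big(e^{-R_j/3};\,R_1,\dots,R_j\ge0\big)\le2Ke^{-a_j}.
\]
\end{lemma}

\begin{proof}
Cut a non-negative path $(R_1,\dots,R_j)$ at the time $\tau$ of \eqref{eq:cut}. The first piece is strictly leading, and $R_l\ge\frac l\tau R_\tau\ge R_\tau$ for $\tau\le l\le j$. Put $\beta_0=1$. Summing over the value of $\tau$, and using the independence of the increments, Lemma~\ref{lem:cycle} and \eqref{eq:K}, we get
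\[
\beta_j\le\sum_{i=1}^j\frac1i\,\E\big(e^{-R_i/3};\,R_i\ge0\big)\,\beta_{j-i}\le K\sum_{i=1}^je^{-a_i}\beta_{j-i}.
\]
If the claim holds for $\beta_1,\dots,\beta_{j-1}$, then \eqref{eq:conv} gives $\beta_j\le K(1+2K\eps_b)e^{-a_j}\le2Ke^{-a_j}$.
\end{proof}

\section{The modified extremal process}\label{sec:mod}

A particle $u$ is called (strictly) leading if its path $(V(u_1),\dots,V(u))$ is. We modify the extremal process by keeping only such particles. The proof has three steps.
\begin{itemize}
\item Extremal particles that are not strictly leading can be ignored (Lemma~\ref{lem:tail}).
\item Leading extremal particles split at the root (Lemma~\ref{lem:pairs}).
\item The Laplace functional is therefore determined by a first moment, which Lemma~\ref{lem:cycle} computes (Proposition~\ref{prop:main}).
\end{itemize}

For $k\ge1$ and $x\in\R$, put $p_k(x)=\P(\min_{|u|=k}V(u)\le x)$. Let $\mathcal{D}_k(x)$ be the set of strictly leading particles $w$ such that $1\le|w|<k$, $V(w)\le|w|x/k$, and $w$ has a descendant $u$ with $|u|=k$ and $V(u)\le x$. Then
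\begin{equation}\label{eq:dichotomy}
\text{if $|u|=k$ and $V(u)\le x$, then $u$ is strictly leading or has an ancestor in $\mathcal{D}_k(x)$.}
\end{equation}
To see this, apply \eqref{eq:cut} to the path of $u$. The particle $u_\tau$ is strictly leading and $V(u_\tau)/\tau\le V(u)/k\le x/k$, so either $\tau=k$ or $u_\tau\in\mathcal{D}_k(x)$.

\begin{lemma}\label{lem:tail}
For all $k\ge1$ and $L\ge0$,
\begin{align}
p_k(x)&\le2Ke^{\frac34(x-a_k)}&&\text{for } x\in\R,\label{eq:tail}\\
\E\big(\#\mathcal{D}_k(x)\big)&\le2K^2\eps_b\,e^{L/4}\,e^{\frac34(x-a_k)}&&\text{for } x\le a_k+L.\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that \eqref{eq:tail} holds for $p_1,\dots,p_{k-1}$, which is an empty assumption when $k=1$. The branching property, \eqref{eq:mto} and Lemma~\ref{lem:cycle} give the first line below. The second is the induction hypothesis, and the third follows from \eqref{eq:K} with $y=jx/k$:
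\begin{align*}
\E\big(\#\mathcal{D}_k(x)\big)
&\le\sum_{j=1}^{k-1}\frac1j\,\E\big(e^{T_j}p_{k-j}(x-T_j);\,T_j\le jx/k\big)\\
&\le2K\sum_{j=1}^{k-1}e^{\frac34(x-a_{k-j})}\,\frac1j\,\E\big(e^{T_j/4};\,T_j\le jx/k\big)\\
&\le2K^2\sum_{j=1}^{k-1}e^{\frac34(x-a_{k-j})}\,e^{\frac{jx}{4k}-a_j}.
\end{align*}
If $x\le a_k+L$, then $jx/k\le a_j+L$ by \eqref{eq:concave}. The $j$th term of the last sum is then at most $e^{L/4}e^{\frac34(x-a_j-a_{k-j})}$, and \eqref{eq:conv} yields \eqref{eq:D}.

The bound \eqref{eq:tail} is trivial for $x>a_k$. For $x\le a_k$ we use \eqref{eq:dichotomy}. We count the strictly leading particles by \eqref{eq:mto}, Lemma~\ref{lem:cycle} and \eqref{eq:K}, and apply \eqref{eq:D} with $L=0$:
\[
p_k(x)\le\frac1k\,\E\big(e^{T_k};\,T_k\le x\big)+\E\big(\#\mathcal{D}_k(x)\big)
\le Ke^{x-a_k}+2K^2\eps_b\,e^{\frac34(x-a_k)}\le2Ke^{\frac34(x-a_k)}.\qedhere
\]
\end{proof}

For the second step, let $\mathcal{L}_k(L)$ be the set of leading particles $u$ with $|u|=k$ and $|V(u)-a_k|\le L$. Let $\mathcal{P}_k(L)$ be the set of ordered pairs of distinct elements of $\mathcal{L}_k(L)$ that have the same ancestor in generation $1$.

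\begin{lemma}\label{lem:pairs}
For all $k\ge1$ and $L\ge0$, we have $\E(\#\mathcal{P}_k(L))\le C_L\,\eps_b$.
\end{lemma}

\begin{proof}
Put $s=(a_k-L)/k$ and $t=(a_k+L)/k$. The path of a particle $u\in\mathcal{L}_k(L)$ lies above its chord, whose slope belongs to $[s,t]$. Hence
\begin{equation}\label{eq:two}
V(u_i)\ge is\qquad\text{and}\qquad V(u)-V(u_{k-i})\le it\qquad\text{for } 0\le i\le k .
\end{equation}
We use the first condition before the splitting time of a pair, and the second one after it.

Fix $1\le j<k$ and put $r=k-j$. Condition on the first $j$ generations. For $|w|=j$, write $V(w)=js+z$, and let $\psi(w)$ be the conditional mean number of descendants of $w$ in $\mathcal{L}_k(L)$. By \eqref{eq:two}, $\psi(w)=0$ unless $V(w_i)\ge is$ for all $i\le j$. Each of these descendants $u$ satisfies the second condition in \eqref{eq:two}, and also
\[
V(u)-V(w)\le kt-js-z\le rt-z+2L .
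\]
Apply \eqref{eq:mto} to the subtree of $w$, and reverse time by setting $R_i=it-(T_r-T_{r-i})$ for $0\le i\le r$. This walk has the law of $(it-T_i)_{i\le r}$, and $T_r=rt-R_r$. Therefore
\[
\psi(w)\le\E\big(e^{rt-R_r};\,R_1,\dots,R_r\ge0,\ R_r\ge z-2L\big)\le C_L\,e^{rt-a_r-2z/3},
\]
where we used that $e^{-R_r}\le e^{-\frac23(z-2L)}e^{-R_r/3}$ on this event, and then Lemma~\ref{lem:ballot}.

Whether a particle belongs to $\mathcal{L}_k(L)$ depends only on its own path. So, given also the number of children of $w$, the numbers of elements of $\mathcal{L}_k(L)$ in the subtrees of these children are independent, each with mean $m^{-b}\psi(w)$. The conditional mean number of pairs whose last common ancestor is $w$ is thus
\[
m^{-2b}\,\E\big(Z_b(Z_b-1)\big)\,\psi(w)^2 .
\]
The factor in front of $\psi(w)^2$ is bounded, because $Z_b/m^b$ is bounded in $L^2$. By \eqref{eq:mto} and Lemma~\ref{lem:ballot} again,
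\begin{align*}
\E\Big(\sum_{|w|=j}\psi(w)^2\Big)
&\le C_L\,e^{2(rt-a_r)}\,\E\big(e^{T_j-\frac43(T_j-js)};\,T_i\ge is\text{ for all }i\le j\big)\\
&\le C_L\,e^{2(rt-a_r)+js-a_j}\ \le\ C_L\,e^{a_k-a_j-a_{k-j}} .
\end{align*}
The last inequality holds because $js+rt\le a_k+L$, and $rt\le a_r+L$ by \eqref{eq:concave}. Summing over $j$ with \eqref{eq:conv} proves the lemma.
\end{proof}

For the third step, given a measurable function $f:\R\to[0,1]$, set
\[
Q_k(f)=\E\Big(\sum_{|w|=1}\Big[1-\prod_{|u|=k,\ u_1=w}\big(1-f(V(u))\big)\Big]\Big).
\]
The children of the root, each with its displacement and its subtree, are i.i.d.\ and independent of their number. Each bracket thus has mean $m^{-b}Q_k(f)$, and
\begin{equation}\label{eq:factor}
\E\Big(\prod_{|u|=k}\big(1-f(V(u))\big)\Big)=\E\Big(\big(1-m^{-b}Q_k(f)\big)^{Z_b}\Big).
\end{equation}

\begin{proposition}\label{prop:main}
Let $k\ge1$ and $L\ge0$. If $f$ vanishes outside $[a_k-L,a_k+L]$, then
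\[
\Big|Q_k(f)-\frac1k\,\E\big(e^{T_k}f(T_k)\big)\Big|\le C_L\,\eps_b .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the sum over $w$ in the definition of $Q_k(f)$. We claim that
\begin{equation}\label{eq:sandwich}
\sum_{\substack{|u|=k\\ \text{leading}}}f(V(u))-\#\mathcal{P}_k(L)\ \le\ \Sigma\ \le\sum_{\substack{|u|=k\\ \text{strictly leading}}}f(V(u))+\#\mathcal{D}_k(a_k+L).
\end{equation}
Recall that $\sum_if_i-\sum_{i\ne l}f_if_l\le1-\prod_i(1-f_i)\le\sum_if_i$ for numbers $f_i\in[0,1]$. For the lower bound in \eqref{eq:sandwich}, keep only the leading particles in each product and apply the first of these inequalities. For the upper bound, bound the bracket by $1$ if the subtree of $w$ (including $w$) meets $\mathcal{D}_k(a_k+L)$. Otherwise, by \eqref{eq:dichotomy}, only strictly leading particles contribute to the product, and the second inequality applies.

Now take expectations in \eqref{eq:sandwich}. By \eqref{eq:mto} and Lemma~\ref{lem:cycle}, the sum on the left has mean at least $\frac1k\E(e^{T_k}f(T_k))$, and the sum on the right has mean at most this quantity. Lemmas~\ref{lem:tail} and~\ref{lem:pairs} bound the two remaining terms.
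\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $k=k_n$ and $b=b_n$, and put $\alpha_n=\frac32\log n-\log b$. Then $S_u-m_n=(\alpha_n-V(u))/\theta^*$ for $|u|=k$. Since $kb\le n<k(b+1)$ and $b\to\infty$, we have $kb\sim n$. Hence
\[
\alpha_n-a_k\to0,\qquad \frac{e^{\alpha_n}}{k}\sim\sqrt{kb},\qquad \frac{\alpha_n}{\sqrt{kb}}\to0 .
\]

Suppose first that $\phi\ge0$ is continuous with compact support. Put
\[
g(y)=1-e^{-\phi(-y/\theta^*)},\qquad f_n(y)=g(y-\alpha_n).
\]
For some $L$ independent of $n$, the function $f_n$ vanishes outside $[a_k-L,a_k+L]$. Apply Proposition~\ref{prop:main}, and then \eqref{eq:stone} with $h(y)=e^yg(y)$ and $N=kb$:
\[
Q_k(f_n)=\frac{e^{\alpha_n}}{k}\,\E\big(h(W_{kb}-\alpha_n)\big)+o(1)\longrightarrow\frac{1}{\theta^*\sqrt{2\pi\sigma^2}}\int_\R e^yg(y)\,dy=I(\phi).
\]
For $f=f_n$, the left side of \eqref{eq:factor} is $\E(e^{-\int\phi\,d\mathcal{E}_n})$. As $Z_b/m^b\to Z_\infty$ almost surely, the right side tends to $\E(e^{-Z_\infty I(\phi)})$ by bounded convergence. This proves \eqref{eq:laplace} for compactly supported $\phi$. By the Laplace functional criterion \cite[Chapter 4]{Kallenberg}, this is equivalent to convergence in law of $\mathcal{E}_n$, for the vague topology, to the process $\mathcal{E}$ described in the theorem.

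Finally, \eqref{eq:tail} shows that no point escapes to $+\infty$:
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\P(M_n-m_n\ge A)=\limsup_{n\to\infty}p_k(\alpha_n-\theta^*A)\le2Ke^{-3\theta^*A/4}.
\end{equation}
For a general $\phi$, multiply it by a continuous non-increasing cutoff equal to $1$ on $(-\infty,A]$ and to $0$ on $[A+1,\infty)$. This changes $\E(e^{-\int\phi\,d\mathcal{E}_n})$ by at most $\P(M_n-m_n\ge A)$, so \eqref{eq:laplace} follows by letting $n\to\infty$ and then $A\to\infty$. Likewise, for $A>x$, the probability $\P(M_n-m_n\le x)$ is within $\P(M_n-m_n\ge A)$ of $\P(\mathcal{E}_n((x,A])=0)$. The latter tends to $\P(\mathcal{E}((x,A])=0)$, because $\mathcal{E}$ almost surely has no point at $x$ or $A$. Letting $A\to\infty$ and using \eqref{eq:tight} gives \eqref{eq:max}.
\end{proof}

\end{document}
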